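\documentclass[final,1p]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newdefinition{rmk}{Remark}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem*{defn*}{Definition}

\def\Q{{\mathbb Q}}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\T{{\mathbb T}}
\def\cC{{\mathcal C}}
\def\cN{{\mathcal N}}
\def\cP{{\mathcal P}}
\def\cR{{\mathcal R}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\begin{frontmatter}

\title{Weyl laws for quasi-inner products of local factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $u=\rho_\infty\prod\rho_p$ be the product of the ratios of local factors over the archimedean place of $\Q$ and $m$ primes. Connes and Consani proved that the Hankel operator of $u$ is compact, with characteristic values $\mu_n=O(n^{-1/(2m)})$. We determine their exact asymptotic behavior. For $m\ge2$ one has $\mu_n^2\sim c\,(\log n)^{m-1}/n$, where $c$ is an explicit product over the $m$ primes. For $m=1$ the $\mu_n$ form an explicit staircase and $n\mu_n^2$ has no limit. We then find the exact order of $\mu_n$ for local factors of any degree, and in particular for finite sets of places of any number field. The proofs rest on near coincidences between poles attached to different primes, which we count using Baker's theorem on linear forms in logarithms.
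\end{abstract}

\end{frontmatter}

\section{Introduction}

In \cite{CC}, Connes and Consani studied the ratios of local factors
\begin{equation}\label{ratios}
\rho_\infty(z)=\frac{\pi^{-z/2}\Gamma(z/2)}{\pi^{-(1-z)/2}\Gamma((1-z)/2)},\qquad \rho_p(z)=\frac{1-p^{z-1}}{1-p^{-z}}
\end{equation}
in connection with Weil's positivity. These functions have modulus one on the critical line, which bounds the half-plane $\C_-=\{\Re z<\frac12\}$. Let $\cP$ be the orthogonal projection of $L^2(\partial\C_-,|dz|/2\pi)$ on the Hardy space $H^2=H^2(\C_-)$. The following notion is theirs.

\begin{defn*}
A function $u$ of modulus one on $\partial\C_-$ is quasi-inner when its Hankel operator $H_u=(1-\cP)u\cP$ is compact.
\end{defn*}

We write $\mu_1\ge\mu_2\ge\cdots$ for the characteristic (singular) values of $H_u$. One calls $H_u$ an infinitesimal of order $\sigma$ when $\mu_n=O(n^{-\sigma})$. The main theorem of \cite{CC}, in its strong form (Theorem 4.8 there), says that the product of $\rho_\infty$ with $m\geq1$ of the $\rho_p$ is quasi-inner, with $H_u$ of order $\frac1{2m}$. The difficulty is that poles of different $\rho_p$ come arbitrarily close to each other. It is circumvented in \cite{CC} by sharing the decay of $\rho_\infty$ among the primes, and this is why the exponent deteriorates with $m$.

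The Sonin spaces attached to these products were studied further in \cite{CCM}. The $\mu_n$ measure the angles between the two semilocal cutoff projections, and as such they enter the work of Andrews, Connes and La Gatta on Weil's quadratic form \cite[\S8]{ACL}, where it is noted that they are not summable. We know of no earlier improvement of the exponent $\frac1{2m}$. We prove the following.

\begin{thm*}
Let $u=\rho_\infty\rho_{p_1}\cdots\rho_{p_m}$, where the $p_j$ are distinct primes.

$(i)$ If $m\ge2$, then as $n\to\infty$
\begin{equation}\label{weyl}
\mu_n^2\sim\frac{2}{(m-1)!}\ \prod_{j=1}^m\frac{(1-1/p_j)^2}{\log p_j}\ \cdot\ \frac{(\log n)^{m-1}}{n}.
\end{equation}

$(ii)$ If $m=1$, put $p=p_1$ and $n_k=2(1-1/p)p^k$. For each $\epsilon>0$ one has $\mu_n\sim p^{-k/2}$ as $k\to\infty$, uniformly for $(1+\epsilon)n_{k-1}\le n\le(1-\epsilon)n_k$. In particular
\[
\liminf n\mu_n^2=\frac2p\Big(1-\frac1p\Big),\qquad\limsup n\mu_n^2=2\Big(1-\frac1p\Big).
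\]
\end{thm*}

Thus $H_u$ is of every order $\sigma<\frac12$ whatever the number of primes, and it is of order $\frac12$ only for $m=1$. For every $m\ge1$ it belongs to the Schatten class of exponent $\sigma$ exactly when $\sigma>2$.

The mechanism behind \eqref{weyl} is as follows. At height $t$ on the imaginary axis, $\rho_\infty$ has size $t^{-1/2}$ and oscillates on the scale $1/\log t$. When all $m$ primes have a pole in one interval of that length, the sum of the residues has size $t^{-1/2}(\log t)^{m-1}$. Only a proportion of order $(\log t)^{1-m}$ of the poles take part in such a resonance, but they account for the whole leading term.

Section \ref{secone} treats one prime. Section \ref{secpoles} introduces local factors of arbitrary degree and reduces the Hankel operator to a finite sum over clusters of poles. In Section \ref{secmain} we count the resonances and prove a general result, Theorem \ref{general}. In Section \ref{secfields} we deduce from it \eqref{weyl} and the following extension to number fields.

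\begin{thm*}
Let $F$ be a finite set of places of a number field, containing at least one finite place, and let $u=\prod_{v\in F}\rho_v$ be the product of the ratios of local factors of the Dedekind zeta function. Let $d$ be the sum of the local degrees of the archimedean places in $F$, and let $r_1\ge\dots\ge r_m\geq1$ be the numbers of places of $F$ above the various rational primes. Then $u$ is quasi-inner if and only if $d\ge1$. In that case
\[
\mu_n\asymp n^{-d/2}(\log n)^{a}(\log\log n)^{bd/2},
\]
where $a=r_1-1+\sum_{j\ge2}\max(r_j-\frac d2,0)$ and $b=\#\{j\ge2\mid r_j=\frac d2\}$. If $m\ge2$ and $r_2\ge\frac d2$, the ratio of the two sides tends to an explicit positive limit.
\end{thm*}

The expansion of $H_u$ over the poles of $u$ is taken from \cite{CC}. The comparison of traces in Section \ref{secone} is the classical device of Landau and Pollak \cite{LP}. For the description of Schatten class Hankel operators by Besov spaces we refer to \cite{Peller}. Asymptotic orthogonality was used by Pushnitski and Yafaev \cite{PY} to obtain Weyl laws for Hankel operators whose symbols have singularities of a different kind.

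We shall work with the bilinear form
\[
B_u(f,g)=\frac1{2\pi i}\int_{\partial\C_-}u(z)f(z)g(z)\,dz,\qquad f,g\in H^2.
\]
It has the same characteristic values as $H_u$, because $(H^2)^\perp=\overline{H^2}$. For a bounded form or operator $B$, let $N(s,B)$ be the least rank of a $B'$ with $\|B-B'\|\le s$. It is finite for all $s>0$ exactly when $B$ is compact, and it then counts the characteristic values larger than $s$. One has
\begin{equation}\label{fan}
N(s+s',B+B')\le N(s,B)+N(s',B').
\end{equation}
Constants implied by $O$, $\ll$ and $\asymp$ may depend on $u$.

\section{The product $\rho_\infty\rho_p$}\label{secone}

In this section $u=\rho_\infty\rho_p$, with the notation \eqref{ratios}. The map $\varphi\mapsto\int_0^1\varphi(x)x^{-z}dx$ is a unitary from $L^2(0,1)$ onto $H^2$. Let $\cC$ be the unitary involution of $L^2(0,\infty)$ with kernel $2\cos(2\pi xy)$. On the critical line, the local functional equation reads
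\[
\int_0^\infty(\cC\varphi)(x)\,x^{z-1}dx=\rho_\infty(z)\int_0^\infty\varphi(x)\,x^{-z}dx.
\]
By Parseval's formula, the form with symbol $\lambda^{-z}\rho_\infty(z)$, $\lambda>0$, has kernel $2\cos(2\pi\lambda xy)$ on $L^2(0,1)$. The expansion $\rho_p(z)=-p^{z-1}+(1-\frac1p)\sum_{k\ge0}p^{-kz}$ converges uniformly on the critical line. Hence $B_u$ has kernel
\begin{equation}\label{kernel}
-\frac2p\cos(2\pi xy/p)+\Big(1-\frac1p\Big)\sum_{k\ge0}2\cos(2\pi p^kxy),
\end{equation}
with convergence in operator norm.

Let $I=[\frac1p,1]$. For $k\in\Z$ let $A_k$ be the selfadjoint contraction of $L^2(I)$ with kernel $2p^{k/2}\cos(2\pi p^kxy)$, and let $A=\sum_{k\ge0}p^{-k/2}A_k$.

\begin{lem}\label{tensor}
The operator with kernel \eqref{kernel} is unitarily equivalent to $\Pi\otimes A+R$, where $\Pi$ is a projection of rank one and $N(s,R)=O(\log^2(1/s))$ as $s\to0$.
\end{lem}

\begin{proof}
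Identify $L^2(0,1)$ with $\bigoplus_{j\ge0}L^2(I)$ by $\varphi_j(x)=p^{-j/2}\varphi(p^{-j}x)$. A kernel $K(xy)$ then has blocks $p^{-(j+l)/2}K(p^{-j-l}xy)$. In the block $(j,l)$, the terms $k\ge j+l$ of \eqref{kernel} add up to $\Pi_{jl}A$, where $\Pi_{jl}=(1-\frac1p)p^{-(j+l)/2}$. This matrix is a projection of rank one.

The rest of the block is $p^{-(j+l)/2}$ times a combination, with bounded coefficients, of $j+l+1$ kernels $\cos(2\pi\lambda xy)$ with $\lambda<1$. Keep only the blocks with $j,l<J$, and replace the cosines by their Taylor polynomials of degree $<J$. The result has rank at most $J^2$ and differs from $R$ by $O(p^{-J/3})$ in norm.
\end{proof}

The next lemma says that the $A_k$ behave like partial isometries with orthogonal supports.

\begin{lem}\label{traces}
For each fixed $n\ge1$ one has $\Tr A_k^{2n}\sim2(1-\frac1p)^2p^k$ as $k\to\infty$. The Hilbert--Schmidt norms satisfy $\|A_lA_k\|_2^2=o(p^k)$, uniformly in $l\ne k$.
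\end{lem}

\begin{proof}
One has $\|A_k\varphi\|^2=\int_{p^kI}|\cC\varphi|^2$. Therefore $\sum_{k\in\Z}A_k^2=1$, and $A_k^2$ has kernel
\[
p^kh(p^k(x-y))+p^kh(p^k(x+y)),\qquad h(x)=2\int_I\cos(2\pi x\xi)\,d\xi.
\]
Since $h(x)=O(1/|x|)$, the second term is bounded on $I\times I$ uniformly in $k$. Moreover $h(0)=\int_\R h^2=2|I|$. It follows that $\Tr A_k^2$ and, by dominated convergence, $\Tr A_k^4$ are both equivalent to $2|I|^2p^k$. Thus $\Tr(A_k^2-A_k^4)=o(p^k)$. The first assertion follows from $0\le A_k^2-A_k^{2n}\le n(A_k^2-A_k^4)$. The second follows from $\|A_lA_k\|_2^2=\Tr(A_l^2A_k^2)\le\Tr((1-A_k^2)A_k^2)$.
\end{proof}

\begin{thm}\label{stair}
For each fixed $\xi\in(p^{-1/2},1)$ one has $N(\xi p^{-k/2},B_u)\sim2(1-\frac1p)p^k$ as $k\to\infty$.
\end{thm}

\begin{proof}
Fix an integer $K$ and put $S_k=\sum_{|j|\le K}p^{-j/2}A_{k+j}$. Expand $\Tr S_k^{2n}$ for $n\ge2$. After a cyclic permutation, a word involving two different indices begins with $A_lA_{l'}A_{l''}$, where $l\ne l'$. Its trace is at most $\|A_lA_{l'}\|_2\|A_{l''}\|_2=o(p^k)$ in modulus. So Lemma \ref{traces} gives
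\[
p^{-k}\Tr S_k^{2n}\to2\Big(1-\frac1p\Big)^2\sum_{|j|\le K}p^{j}p^{-jn}\qquad(n\ge2).
\]
These are the moments of the measures $p^{-k}\sum\lambda^2\delta_\lambda$, where $\lambda$ runs through the eigenvalues of $S_k^2$. The measures are carried by a fixed compact interval, so they converge weakly. Integrating $\lambda^{-2}1_{\lambda>\xi^2}$ we get
\[
p^{-k}N(\xi,S_k)\to2\Big(1-\frac1p\Big)^2\sum_{j=-K}^0p^j=2\Big(1-\frac1p\Big)(1-p^{-K-1}).
\]
In $p^{k/2}A-S_k$, the terms of index $l>k+K$ have total norm $O(p^{-K/2})$. In the terms with $0\le l<k-K$, replace the cosine by its Taylor polynomial of degree $<J=\lceil20p^{k-K}\rceil$. Their sum becomes an operator of rank at most $J$, with an error $O(kp^{k/2}(2\pi e/20)^J)=o(1)$. Now apply \eqref{fan} and Lemma \ref{tensor}, and let first $k$ and then $K$ tend to infinity.
\end{proof}

Taking $\xi$ close to $1$ and to $p^{-1/2}$ gives part $(ii)$ of the main theorem. The values of the upper and lower limits follow since $\mu_n$ is nonincreasing.

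\section{Local factors and their poles}\label{secpoles}

In this section and the next we allow general local factors
\begin{equation}\label{data}
\gamma_\infty(z)=Q^{z/2}\prod_{l=1}^d\pi^{-(z+\nu_l)/2}\,\Gamma\Big(\frac{z+\nu_l}2\Big),\qquad\gamma_p(z)=\prod_{l=1}^{d_p}(1-\alpha_{p,l}\,p^{-z})^{-1},
\end{equation}
where $Q>0$, $d\ge1$, $d_p\ge1$, $\Re\nu_l>-\frac12$ and $0<|\alpha_{p,l}|<\sqrt p$. We put $\rho_v(z)=\gamma_v(z)/\overline{\gamma_v(1-\bar z)}$ and $u=\rho_\infty\rho_{p_1}\cdots\rho_{p_m}$, with $m\ge1$ distinct primes.

\subsection{The ratios on vertical lines}

Let $\theta<\frac12$ be the largest real part of a pole of one of the $\rho_{p_j}$, and set
\[
\tau=d\Big(\frac12-\theta\Big),\qquad q=\frac1\tau,\qquad z_t=\theta+it,\qquad\omega_j=\frac{2\pi}{\log p_j}.
\]
The function $\rho_{p_j}$ has period $i\omega_j$ and no zero in $\C_-$. Let $\Lambda_j$ be the set of real $t$ such that $z_t$ is a pole of $\rho_{p_j}$. It is a finite union of cosets of $\omega_j\Z$. Let $r_j$ be the largest order of these poles, with $r_j=0$ if $\Lambda_j$ is empty, and let $\Lambda'_j\subset\Lambda_j$ correspond to the poles of order $r_j$. We number the primes so that $r_1\ge r_2\ge\cdots$, and we put $r=\sum r_j$ and $\Lambda=\bigcup\Lambda_j$.

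Fix $\eta>0$ such that $4\eta<\frac12-\theta$, the $\rho_{p_j}$ have no pole with $\theta-2\eta\le\Re z<\theta$, and $\rho_\infty$ has no pole with $\Re z=\theta-\eta$.

For $\sigma$ bounded and $|t|\to\infty$, Stirling's formula for $\Gamma'/\Gamma$ gives
\begin{equation}\label{logder}
\frac{\rho_\infty'}{\rho_\infty}(\sigma+it)=\log Q+d\log\frac{|t|}{2\pi}+O(1/|t|).
\end{equation}
Integrating from the critical line, where $|\rho_\infty|=1$, we obtain
\begin{equation}\label{modulus}
|\rho_\infty(\sigma+it)|=\Big(\frac{2\pi Q^{-1/d}}{|t|}\Big)^{d(\frac12-\sigma)}\big(1+O(1/|t|)\big).
\end{equation}

\subsection{Forms built from point evaluations}

For $f\in H^2$ let $f^*(t)=\sup\{|f(z)|\mid|z-z_t|\le3\eta\}$. Part $(ii)$ of the next lemma plays the role that \cite[Lemma 3.3]{CC} plays for a single progression.

\begin{lem}\label{eval}
Let $X\subset\R$ be a finite set with $O(1)$ points in each unit interval.

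$(i)$ One has $\sum_{t\in X}f^*(t)^2\ll\|f\|^2$. If the forms $B_t$, $t\in X$, have rank at most $n$ and satisfy $|B_t(f,g)|\le\lambda_tf^*(t)g^*(t)$, then there is $C_1=O(1)$ such that
\[
N\Big(C_1x,\sum B_t\Big)\le n\,\#\{t\in X\mid\lambda_t>x\}\qquad\text{for all }x>0.
\]

$(ii)$ Suppose that the points of $X$ are at least $\Delta$ apart, and let $\sigma=1-2\theta$. The $n$-th characteristic value of the form $\sum_{t\in X}R_tf(z_t)g(z_t)$ lies between $\sigma^{-1}e^{-2\pi\sigma/\Delta}$ and $\sigma^{-1}+2\pi/\Delta$ times the $n$-th largest of the numbers $|R_t|$.
\end{lem}

\begin{proof}
$(i)$ By subharmonicity, $\pi\eta^2f^*(t)^2$ is at most the integral of $|f|^2$ over the disk $|z-z_t|\le4\eta$. These disks have bounded overlap, and the $L^2$ norm of $f$ on any vertical line of $\C_-$ is at most $\|f\|$. This gives the first assertion. By Cauchy--Schwarz, the sum of the $B_t$ with $\lambda_t\le x$ then has norm $O(x)$.

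$(ii)$ Let $V:H^2\to\ell^2(X)$ be given by $Vf=(f(z_t))$. It suffices to show that the spectrum of $VV^*$ lies between the two stated numbers. By the Paley--Wiener theorem,
\[
\|V^*\xi\|^2=\int_0^\infty e^{-\sigma x}G(x)\,dx=\sigma\int_0^\infty e^{-\sigma U}\int_0^UG(x)\,dx\,dU,\qquad G(x)=\Big|\sum\xi_te^{-itx}\Big|^2.
\]
The mean value theorem of Montgomery and Vaughan \cite{MV} states that $\int_0^UG$ differs from $U\|\xi\|^2$ by at most $(2\pi/\Delta)\|\xi\|^2$. Together with $G\ge0$, this gives both bounds.
\end{proof}

\subsection{Reduction to finitely many poles}

We study $N(s,B_u)$ as $s\to0$. Put
\begin{equation}\label{ab}
a=r_1-1+\sum_{j\ge2}\max(r_j-\tau,0),\qquad b=\#\{j\ge2\mid r_j=\tau\},
\end{equation}
\[
T=s^{-q},\qquad L=d\log T,\qquad\cN=T\,L^{qa}(\log L)^b.
\]
From now on $s$ is small enough, so that in particular $\cN\ge T$, and $o(1)$ refers to $s\to0$. A family of forms $E_s$ is called \emph{negligible} if $N(xs,E_s)=o(\cN)$ for each fixed $x>0$. By \eqref{fan}, the sum of two negligible families is negligible.

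Let $W$ be the set $\{T/L\le|t|\le TL^{q(r+1)}\}$, with its four endpoints moved by at most $1$ so that their distance to $\Lambda$ is $\gg1$. For a finite set $X\subset\Lambda$ let
\[
B_X(f,g)=\sum_{t\in X}\Res_{z_t}(ufg).
\]

\begin{prop}\label{window}
The family $B_u-B_{\Lambda\cap W}$ is negligible.
\end{prop}

\begin{proof}
Move the critical line to the path which follows $\Re z=\theta+1/L$ for $\Im z\le\min W$ and for $\Im z\ge\max W$, follows $\Re z=\theta-\eta$ in between, and joins these pieces by two horizontal segments. By \eqref{modulus} this is legitimate for rational $f,g\in H^2$, and these are dense. A pole of order $n$ contributes a form of rank at most $n$. So the poles crossed, other than the $z_t$ with $t\in W$, contribute a form of rank $O(T/L)$.

On the two half-lines and the two horizontal segments, \eqref{modulus} gives
\[
|u|\ll\big(TL^{q(r+1)}\big)^{-\tau+d/L}L^r\ll s/L.
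\]
For $\Re z=\theta-\eta$ and $|\Im z|\ge T/L^2$ one has $|u|\ll(T/L^2)^{-\tau-d\eta}\ll s/L$. All these parts of the path therefore contribute a form of norm $O(s/L)$.

On the remaining segment $u$ is bounded. Cut it into $O(T/L^2)$ pieces of length between $\eta/2$ and $\eta$. On the piece whose midpoint has ordinate $t$, one has $|z-z_t|\le3\eta/2$. There $f$ differs from its Taylor polynomial of degree $<J$ at $z_t$ by at most $2^{1-J}f^*(t)$. Take $J=\lceil\log_2(L/s)\rceil=O(L)$. By Lemma \ref{eval}~$(i)$, the segment contributes a form of rank $O(T/L)$ plus a form of norm $O(s/L)$.
\end{proof}

\subsection{Clusters}

When two poles are very close their residues are large, so we estimate them together. Define
\[
w_j(t)=|\rho_{p_j}(z_t+1/L)|,\qquad w(t)=|t|^{-\tau}L^{-1}\prod_{j=1}^mw_j(t).
\]
If $\Lambda_j$ is empty then $w_j\asymp1$. Otherwise, by periodicity,
\begin{equation}\label{wj}
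w_j(t)\asymp(L^{-1}+|t-t'|)^{-n},
\end{equation}
where $t'$ is a point of $\Lambda_j$ nearest to $t$ and $n$ is the order of the pole $z_{t'}$ of $\rho_{p_j}$.

Cut the ordered set $\Lambda\cap W$ at every gap longer than $2/L$, and call the pieces \emph{clusters}. Distinct points of one $\Lambda_j$ are $\gg1$ apart. Hence a cluster has at most $m$ points, and at most one in each $\Lambda_j$.

\begin{lem}\label{cluster}
Let $X$ be a cluster and $t\in X$. If $h$ is holomorphic with $|h|\le1$ within distance $2/L$ of the points $z_{t'}$, $t'\in X$, then
\[
\Big|\sum_{t'\in X}\Res_{z_{t'}}(uh)\Big|\ll w(t).
\]
Consequently there is $C_2$ such that, for any union $X$ of clusters and any $x>0$,
\begin{equation}\label{union}
N(C_2x,B_X)\le r\,\#\{t\in X\mid w(t)>x\}.
\end{equation}
\end{lem}

\begin{proof}
Integrate over the boundary of the rectangle
\[
|\Re z-\theta|\le1/L,\qquad\min X-1/L\le\Im z\le\max X+1/L.
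\]
It has length $O(1/L)$. Its points are within $O(1/L)$ of $z_t$, and at distance at least $1/L$ from every $z_{t'}$ with $t'\in\Lambda$. Thus $|z-z_{t'}|\gg L^{-1}+|t-t'|$ on it, and $|\rho_{p_j}(z)|\ll w_j(t)$. Also $|\rho_\infty(z)|\ll|t|^{-\tau}$ by \eqref{modulus}, since $|t|^{d/L}\ll1$ on $W$. This proves the first assertion. The form attached to a cluster has rank at most $r$, so \eqref{union} follows from Lemma \ref{eval}~$(i)$.
\end{proof}

\section{The product $\rho_\infty\prod\rho_p$}\label{secmain}

Let $k=\max(1,\#\{j\mid r_j\ge\tau\})$. For $n\le k$ and real $y_1,\dots,y_n$ let
\[
\phi_n(y_1,\dots,y_n)=\frac1{2\pi i}\oint\frac{e^{i\zeta}\,d\zeta}{\prod_{j\le n}(\zeta-y_j)^{r_j}},
\]
where the contour surrounds all the $y_j$. This is a divided difference of $e^{i\zeta}$. If $x_0,\dots,x_M$ lists the $y_j$ with multiplicities $r_j$, the Hermite--Genocchi formula gives
\begin{equation}\label{HG}
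\phi_n=i^M\int_{\lambda_l\ge0,\ \lambda_0+\dots+\lambda_M=1}e^{i\sum\lambda_lx_l}\,d\lambda_1\cdots d\lambda_M.
\end{equation}
In particular $\phi_n$ is bounded and Lipschitz, and $\phi_n(0)\ne0$.

For $t\in\Lambda_j'$ let $\beta_j(t)=\lim_{z\to z_t}(z-z_t)^{r_j}\rho_{p_j}(z)$. When $k\ge2$ we define local constants by
\[
c_j=\frac1{\omega_j}\sum_{t\in\Lambda'_j/\omega_j\Z}|\beta_j(t)|^q\quad(j\le k),\qquad c_j=\frac1{\omega_j}\int_0^{\omega_j}|\rho_{p_j}(z_t)|^qdt\quad(j>k).
\]
The integrals converge since $qr_j<1$ for $j>k$. We also put
\[
\kappa=\begin{cases}\displaystyle 2^b\int_{\R^{k-b-1}}|\phi_{k-b}(0,y)|^q\,dy&\text{if }r_1>\tau,\\[3mm]
\displaystyle\frac{k\,2^{k-2}}{((r_1-1)!)^q}\int_0^{2\pi}|1+e^{ix}|^q\,\frac{dx}{2\pi}&\text{if }r_1=\tau,\end{cases}
\]
where an integral over $\R^0$ means the value of the integrand. This section is devoted to the following statement.

\begin{thm}\label{general}
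Let $u$ be formed with the local factors \eqref{data}, and let $a,b$ be given by \eqref{ab}.

$(i)$ The function $u$ is quasi-inner, and $\mu_n\asymp n^{-\tau}(\log n)^a(\log\log n)^{\tau b}$ as $n\to\infty$.

$(ii)$ Assume that $k\ge2$ and that
\begin{equation}\label{sep}
\bigcap_{j\le k}(\Lambda_j'-\Lambda_j')=\{0\}.
\end{equation}
Then, with $C=4\pi\,Q^{-1/d}(1-2\theta)^{-q}\,\kappa\,c_1\cdots c_m$,
\[
\mu_n\sim C^\tau\,n^{-\tau}(d\log n)^a(\log\log n)^{\tau b}.
\]
\end{thm}

By inversion of the function $s\mapsto\cN$, the two parts amount to $N(s,B_u)\asymp\cN$ and $N(s,B_u)\sim C\cN$. We obtain the upper bound in \S\ref{ssequi}. In \S\ref{ssres} we isolate the poles which carry the leading term, and in \S\ref{ssint} we evaluate the integral to which they lead. The proof is completed in \S\ref{ssproof}.

\subsection{Equidistribution of the poles}\label{ssequi}

Fix $j$ and a coset $P$ of $\omega_j\Z$ in $\R$. Let $\T_j=\prod_{l\ne j}\R/\omega_l\Z$, with its Haar probability measure, and map $\R$ diagonally to $\T_j$. A box in $\T_j$ is a product of arcs. Boxes of side $1/L$ will matter, so we need equidistribution with a rate.

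\begin{lem}\label{equi}
Let $\Phi=\Phi_s$ be a function on $\T_j$ with $0\le\Phi\ll L^r$. Assume that $\T_j$ is a disjoint union of $O(1)$ boxes on each of which $\Phi$ is Lipschitz with constant $L^{O(1)}$. Then for each fixed $x>0$,
\[
\#\{t\in P\cap W\mid|t|^{-\tau}\Phi(t)>xs\}=\frac{2T}{\omega_jx^q}\int_{\T_j}\Phi^q+o(T).
\]
\end{lem}

\begin{proof}
We first show that there is $\delta>0$ such that, for every box $\mathcal B$ and every $U\ge0$,
\begin{equation}\label{discr}
\#\{t\in P\mid|t|<U,\ t\in\mathcal B\}=\frac{2U}{\omega_j}\,|\mathcal B|+O(1+U^{1-\delta}).
\end{equation}
This is clear for $m=1$. For $m\ge2$ and any $H\ge1$, the Erd\H os--Tur\'an--Koksma inequality \cite[Theorem 1.21]{DT} bounds the error by a constant times
\[
1+\frac UH+\sum_{0<\|h\|_\infty\le H}\Big|\sum_{t\in P,\,|t|<U}\exp\Big(it\sum_{l\ne j}h_l\log p_l\Big)\Big|,\qquad h\in\Z^{m-1}.
\]
By Baker's theorem \cite[Theorem 3.1]{Baker} there is a constant $D$ such that $|\sum_{l=1}^mh_l\log p_l|\ge(2+\|h\|_\infty)^{-D}$ for all nonzero $h\in\Z^m$. Hence the distance from $\sum_{l\ne j}h_l\log p_l/\log p_j$ to $\Z$ is $\gg H^{-D}$, and each geometric sum above is $O(H^D)$. Taking $H$ to be a small power of $1+U$ gives \eqref{discr}.

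The condition in the lemma reads $|t|<Tx^{-q}\Phi(t)^q$. It forces $|t|\ll x^{-q}TL^{qr}$, so dropping the restriction $t\in W$ changes the count by $O(T/L)$. Cut $\T_j$ into $L^{O(1)}$ boxes on each of which $\Phi^q$ varies by at most $1/L$. In each box apply \eqref{discr} with the infimum and with the supremum of $Tx^{-q}\Phi^q$. The total error is $O(T/L+T^{1-\delta}L^{O(1)})$.
\end{proof}

Let $M_l$ be the mean value of $w_l^q$ over a period. By \eqref{wj},
\begin{equation}\label{means}
M_l\asymp L^{qr_l-1},\quad\log L,\quad1\qquad\text{according as}\quad r_l>\tau,\quad r_l=\tau,\quad r_l<\tau.
\end{equation}
Suppose that $P\subset\Lambda_j$ corresponds to poles of $\rho_{p_j}$ of order $n$. On $P$ the function $w_j$ is a constant of size $L^n$. So $w(t)=|t|^{-\tau}\Phi_P(t)$ on $P$, where $\Phi_P$ is a function on $\T_j$ to which Lemma \ref{equi} applies, and
\[
T\int\Phi_P^q\asymp T\,L^{q(n-1)}\prod_{l\ne j}M_l.
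\]
For $j=1$ and $n=r_1$ this is $\asymp\cN$, by \eqref{ab} and \eqref{means}. In general, therefore,
\begin{equation}\label{mass}
T\int\Phi_P^q\asymp\cN\,L^{q(n-r_j)}\ \frac{L^{qr_j}/M_j}{L^{qr_1}/M_1}.
\end{equation}
In the three cases of \eqref{means}, $L^{qr_l}/M_l$ has size $L$, $L/\log L$ and $L^{qr_l}$ respectively. Hence \eqref{mass} is always $O(\cN)$, and it is $o(\cN)$ if $n<r_j$ or if $r_j<\tau\le r_1$. Summing over the finitely many $P$ we obtain, with $C_3$ independent of $x$,
\begin{equation}\label{count}
\#\{t\in\Lambda\cap W\mid w(t)>xs\}\le(C_3x^{-q}+o(1))\,\cN.
\end{equation}
Replacing $s$ by a constant multiple changes $\cN$ by a bounded factor. So \eqref{count}, \eqref{union} and Proposition \ref{window} give
\begin{equation}\label{upper}
N(s,B_u)\ll\cN.
\end{equation}
In particular $u$ is quasi-inner.

\subsection{Resonances}\label{ssres}

Let $\epsilon=(\log L)^{-2}$. A point $t\in\Lambda_1'\cap W$ is called \emph{resonant} if
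\begin{equation}\label{resonant}
\dist(t,\Lambda_j')\le\epsilon\quad(j\le k),\qquad\dist(t,\Lambda_j)\ge\sqrt\epsilon\quad(j>k).
\end{equation}
Let $\cR$ be the set of resonant points. For $t\in\cR$ and $j\le k$, let $t_j$ be the point of $\Lambda_j'$ nearest to $t$ and let $y_j=L(t_j-t)$, so that $y_1=0$. The set $X(t)=\{t_1,\dots,t_k\}$ lies in $W$, and all other points of $\Lambda$ are at distance at least $\sqrt\epsilon$ from $t$. Thus the $X(t)$ are pairwise disjoint unions of clusters. Put
\begin{equation}\label{Rt}
R_t=\rho_\infty(z_t)\,(L/i)^{r_1+\dots+r_k-1}\,\phi_k(y_1,\dots,y_k)\prod_{j\le k}\beta_j(t_j)\prod_{j>k}\rho_{p_j}(z_t).
\end{equation}
To leading order, each resonance contributes a form of rank one.

\begin{lem}\label{rankone}
Let $E_t(f,g)=B_{X(t)}(f,g)-R_tf(z_t)g(z_t)$. For any subset $\cR'\subset\cR$, depending on $s$, the family $\sum_{t\in\cR'}E_t$ is negligible.
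\end{lem}

\begin{proof}
On the disk $|z-z_t|\le2\epsilon$ we compare $u$ with
\[
u_t(z)=\rho_\infty(z_t)\,e^{L(z-z_t)}\prod_{j\le k}\frac{\beta_j(t_j)}{(z-z_{t_j})^{r_j}}\prod_{j>k}\rho_{p_j}(z_t).
\]
By \eqref{logder} one has $\rho_\infty'/\rho_\infty=L+O(\log L)$ there, so the archimedean factor is approximated with relative error $O(\epsilon\log L)$. The relative error is $O(\epsilon)$ for $j\le k$. It is $O(\sqrt\epsilon)$ for $j>k$, since $\rho_{p_j}'/\rho_{p_j}=O(\epsilon^{-1/2})$ on the disk. Hence $u_t/u$ is holomorphic and equal to $1+o(1)$, uniformly in $t$ and $z$.

The substitution $z=z_t+i\zeta/L$ shows that the residues of $u_t$ add up to $R_t$. Therefore $E_t(f,g)$ is the sum of the residues in the disk of $uh$, where
\[
h=fg-f(z_t)g(z_t)\,u_t/u.
\]
By Cauchy's estimates $|h|\le o(1)f^*(t)g^*(t)$ on the disk. Lemma \ref{cluster} gives
\[
|E_t(f,g)|\le o(1)\,f^*(t)g^*(t)\max_{X(t)}w.
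\]
Each $E_t$ has rank at most $r+1$. Fix $x,x'>0$. By Lemma \ref{eval}~$(i)$, for $s$ small enough,
\[
N\Big(xs,\sum_{\cR'}E_t\Big)\le(r+1)\,\#\{t\in\Lambda\cap W\mid w(t)>x's\}.
\]
Since $x'$ is arbitrarily large, \eqref{count} concludes the proof.
\end{proof}

\begin{prop}\label{model}
If $k\ge2$, then $B_u$ differs from the form $\sum_{t\in\cR}R_tf(z_t)g(z_t)$ by a negligible family.
\end{prop}

\begin{proof}
Let $X$ be the complement of $\bigcup X(t)$ in $\Lambda\cap W$. By Proposition \ref{window}, Lemma \ref{rankone} and \eqref{union}, it suffices to prove that $\#\{t'\in X\mid w(t')>xs\}=o(\cN)$ for fixed $x>0$. By the remark following \eqref{mass}, we need only consider the $t'$ in a coset $P\subset\Lambda_j'$ with $j\le k$.

Such a point must violate, for some $l\ne j$, one of the conditions
\[
\dist(t',\Lambda_l')\le\epsilon/2\quad(l\le k),\qquad\dist(t',\Lambda_l)\ge2\sqrt\epsilon\quad(l>k).
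\]
Indeed, otherwise the point $t$ of $\Lambda_1'$ nearest to $t'$ would be resonant, with $t_j=t'$. By \eqref{wj}, the integral of $w_l^q$ over the part of a period where the $l$-th condition fails is at most a constant times
\[
\int_{\epsilon/2}^1\xi^{-qr_l}d\xi+\int_0^1(L^{-1}+\xi)^{-q(r_l-1)}d\xi\quad(l\le k),\qquad\epsilon^{(1-qr_l)/2}\quad(l>k).
\]
In each of the three cases of \eqref{means} this is $o(M_l)$. Apply Lemma \ref{equi} to the product of $\Phi_P$ with the indicator function of this set. By \eqref{mass} the resulting count is $o(\cN)$.
\end{proof}

\subsection{The integral of the divided difference}\label{ssint}

Let $\Omega$ be the set of $y\in\R^k$ with $y_1=0$ and $|y_j|\le Y$, with the measure $dy_2\cdots dy_k$.

\begin{lem}\label{integral}
If $k\ge2$, then $0<\kappa<\infty$ and $\int_\Omega|\phi_k|^q\sim\kappa(\log Y)^b$ as $Y\to\infty$.
\end{lem}

\begin{proof}
Put $Z=\log Y$ and $v_j=\prod_{l\le k,\,l\ne j}(1+|y_l-y_j|)^{-r_l}$. Suppose that the nodes $y_j$, $j\in S$, are at distance more than $2$ from the other nodes. The rectangles of Lemma \ref{cluster}, rescaled by $L$, show that the residues of $h(\zeta)e^{i\zeta}\prod(\zeta-y_l)^{-r_l}$ at these nodes add up to
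\begin{equation}\label{resbound}
O\Big(\sup|h|\sum_{j\in S}v_j\Big),
\end{equation}
the supremum being taken within distance $2$ of them. In particular $|\phi_k|\ll\sum v_j$. To integrate $v_j^q$ we use the coordinates $y_l-y_j$, $l\ne j$. In these coordinates the measure is Lebesgue measure, and $\Omega$ lies between the cubes of half-sides $Y/2$ and $2Y$.

In each case below we approximate $\phi_k$ with an error whose $q$-th power has integral $o(Z^b)$. Such an error does not affect the result, by Minkowski's inequality if $q\ge1$ and by subadditivity if $q<1$.

\emph{The case $r_1>\tau$.} Let $n=k-b$, so that $qr_j>1$ for $j\le n$ and $qr_j=1$ for $n<j\le k$. The bound \eqref{resbound}, used with $n$ nodes, shows that $|\phi_n(0,\cdot)|^q$ is integrable. Since $\phi_n(0)\neq0$, we get $0<\kappa<\infty$. This settles the case $b=0$.

For $b\ge1$, the integral $\int_\Omega v_j^q$ is $O(Z^b)$ if $j\le n$ and $O(Z^{b-1})$ if $j>n$. Let $\Omega'\subset\Omega$ be defined by $|y_l|\le Z$ for $l\le n$ and $|y_l|\ge Z^2$ for $l>n$. Let $j\le n$. Outside $\Omega'$, either $|y_l-y_j|>Z/2$ for some $l\le n$, or $|y_l-y_j|<2Z^2$ for some $l>n$. Hence $\int_{\Omega\setminus\Omega'}v_j^q=o(Z^b)$. On $\Omega'$, in the residues at $y_1,\dots,y_n$, replace the factors $\zeta-y_l$ with $l>n$ by $-y_l$. By \eqref{resbound},
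\[
\phi_k=\phi_n\prod_{l>n}(-y_l)^{-r_l}+O\Big(Z^{-1}\sum_{j\le n}v_j+\sum_{j>n}v_j\Big).
\]
The $q$-th power of the modulus of the main term has integral $\sim\kappa Z^b$ over $\Omega'$.

\emph{The case $r_1=\tau$.} Here $r_1=\dots=r_k=\tau$ and $b=k-1$. Say that $y$ is $(j,U)$-lacunary if the distances $|y_l-y_j|$, $l\ne j$, listed in increasing order as $\delta_1,\dots,\delta_b$, satisfy $\delta_1\ge U$ and $\delta_{n+1}\ge U\delta_n$. For $j<l$ let $\Omega_{jl}$ be the set of $(j,Z)$-lacunary points of $\Omega$ with $\delta_1=|y_l-y_j|$. These sets are disjoint, since $\{y_j,y_l\}$ is then the unique closest pair of nodes. Their union contains, for each $j$, all $(j,3Z)$-lacunary points of $\Omega$, because moving the base point to its nearest neighbor multiplies the other distances by factors in $[\frac23,\frac43]$. As $v_j^q=\prod_{l\ne j}(1+|y_l-y_j|)^{-1}$, its integral outside this union is $O(Z^{b-1}\log Z)$.

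On $\Omega_{jl}$ one has $v_l\asymp v_j$, and $v_n\ll v_j/Z$ for $n\ne j,l$. In the residues at $y_j$ and at $y_l$, freeze the factors which are regular at that point. By \eqref{resbound},
\[
\phi_k=\frac{i^{\tau-1}}{(\tau-1)!}\big(e^{iy_j}+(-1)^\tau e^{iy_l}\big)\prod_{n\ne j}(y_j-y_n)^{-\tau}+O(v_j/Z).
\]
With $x_n=y_n-y_j$, we must therefore integrate $|1+(-1)^\tau e^{ix_l}|^q\prod|x_n|^{-1}$ over $\Omega_{jl}$. We may use either of the two cubes in place of $\Omega$, as both give the same equivalent. Integrating first in $x_l$, we replace the periodic factor by its mean at a total cost $O(Z^{b-1})$. The integral of $\prod|x_n|^{-1}$ is $\sim(2Z)^b/b$, since $|x_l|$ is required to be the least of $b$ variables. There are $k(k-1)/2$ pairs $j<l$, and the total is $\sim\kappa Z^b$.
\end{proof}

\subsection{Proof of Theorem \ref{general}}\label{ssproof}

Suppose first that $k\ge2$, and let $P\subset\Lambda_1'$ be a coset of $\omega_1\Z$. For $t\in P$, the conditions \eqref{resonant} and all the factors of \eqref{Rt} other than $\rho_\infty(z_t)$ depend only on the image of $t$ in $\T_1$. By \eqref{modulus} one has $|R_t|=(1+o(1))|t|^{-\tau}\Phi(t)$, where
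\[
\Phi=(2\pi Q^{-1/d})^\tau L^{r_1+\dots+r_k-1}|\phi_k(y)|\prod_{j\le k}|\beta_j(t_j)|\prod_{j>k}|\rho_{p_j}(z_t)|.
\]
Set $\Phi=0$ on the part of $\T_1$ where \eqref{resonant} fails. Then Lemma \ref{equi} applies to $\Phi$.

For $2\le j\le k$, the Haar measure near each point of $\Lambda_j'/\omega_j\Z$ is $dy_j/(L\omega_j)$, with $|y_j|\le\epsilon L$. For $j>k$, the integration in the $j$-th variable gives $c_j+o(1)$. The total power of $L$ in $\int\Phi^q$ is $q(r_1+\dots+r_k-1)-(k-1)=qa$. Sum over $P$ and use Lemma \ref{integral} with $Y=\epsilon L$, for which $\log Y\sim\log L$. We obtain, for each $x>0$,
\begin{equation}\label{Rcount}
\#\{t\in\cR\mid|R_t|>xs\}\sim x^{-q}\,4\pi Q^{-1/d}\,\kappa\,c_1\cdots c_m\ \cN.
\end{equation}
The points of $\cR\subset\Lambda_1'$ are $\gg1$ apart. So \eqref{Rcount}, Lemma \ref{eval}~$(ii)$ and Proposition \ref{model} give $N(s,B_u)\gg\cN$. With \eqref{upper}, this proves $(i)$ for $k\ge2$.

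Assume \eqref{sep} as well. The difference of two distinct resonant points is a nonzero element of $\Lambda_1'-\Lambda_1'$ which lies within $2\epsilon$ of $\Lambda_j'-\Lambda_j'$ for all $j\le k$. These sets are closed and discrete, and $\epsilon\to0$. By \eqref{sep}, the least distance $\Delta$ between resonant points therefore tends to infinity. Lemma \ref{eval}~$(ii)$ now shows that the characteristic values of the form in Proposition \ref{model} are $(1+o(1))|R_t|/(1-2\theta)$. From \eqref{Rcount} and \eqref{fan} we get $N(s,B_u)\sim C\cN$, which is $(ii)$.

It remains to prove the lower bound for $k=1$, where $\cN=TL^{q(r_1-1)}$. Choose a coset $P\subset\Lambda_1'$ of $\omega_1\Z$ and, for $j\ge2$, closed arcs $I_j\subset\R/\omega_j\Z$ of positive length which do not meet $\Lambda_j$. Let $\cR'$ be the set of $t\in P\cap W$ which lie in all the $I_j$. Then $\cR'\subset\cR$. For $t\in\cR'$ one has $X(t)=\{t\}$ and $|R_t|\asymp|t|^{-\tau}L^{r_1-1}$, and the other points of $\Lambda$ are at distance $\gg1$ from $t$. We remove the unwanted poles with the finite Blaschke product
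\[
\psi(z)=\prod_{t'\in(\Lambda\cap W)\setminus\cR'}\Big(\frac{z-z_{t'}}{z-1+\bar z_{t'}}\Big)^r.
\]
For $t\in\cR'$ it satisfies
\[
|\psi(z_t)|=\prod_{t'}\Big(1+\frac{(1-2\theta)^2}{(t-t')^2}\Big)^{-r/2}\gg1.
\]
Multiplication by $\psi$ is an isometry of $H^2$, so replacing $f$ by $\psi f$ in a form does not increase $N(s,\cdot)$. By Proposition \ref{window} and Lemma \ref{rankone}, the form $B_u(\psi f,g)$ differs from
\[
\sum_{t\in\cR'}R_t\,\psi(z_t)\,f(z_t)g(z_t)
\]
by a negligible family. By Lemma \ref{equi}, $\#\{t\in\cR'\mid|R_t|>xs\}\gg\cN$ for each fixed $x$. Lemma \ref{eval}~$(ii)$ then gives $N(s,B_u)\gg\cN$. \qed

\section{Quasi-inner functions and number fields}\label{secfields}

\subsection{The field $\Q$}

We prove \eqref{weyl}. For the ratios \eqref{ratios} and $m\ge2$ one has
\[
d=Q=1,\quad\theta=0,\quad\tau=\tfrac12,\quad q=2,\quad r_j=1,\quad k=m,\quad a=\tfrac{m-1}2,\quad b=0.
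\]
Condition \eqref{sep} holds because $\Lambda_j'=\omega_j\Z$ and $\omega_1/\omega_2$ is irrational. The residues of $\rho_p$ are equal to $(1-1/p)/\log p$, so
\[
c_j=\frac{(1-1/p_j)^2}{2\pi\log p_j}.
\]
By \eqref{HG}, $\phi_m(0,\cdot)$ is, up to a factor of modulus one, the Fourier transform of the indicator function of the standard simplex in $\R^{m-1}$. Plancherel's formula gives $\kappa=(2\pi)^{m-1}/(m-1)!$. Hence
\[
C=4\pi\kappa\,c_1\cdots c_m=\frac2{(m-1)!}\prod_{j=1}^m\frac{(1-1/p_j)^2}{\log p_j},
\]
and Theorem \ref{general}~$(ii)$ is \eqref{weyl}. This completes the proof of the main theorem.

\subsection{Arbitrary number fields}

Let $F$ be as in the second theorem of the introduction. The factor of a real place is $\Gamma_\R(z)=\pi^{-z/2}\Gamma(z/2)$, and that of a complex place is $\Gamma_\R(z)\Gamma_\R(z+1)$. A place of residue degree $f$ above $p$ has the factor
\[
(1-p^{-fz})^{-1}=\prod_{\alpha^f=1}(1-\alpha p^{-z})^{-1},
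\]
whose poles are simple and include $z=0$. So for $d\ge1$ we are in the situation \eqref{data}, with $\theta=0$, $\tau=d/2$, and $r_j$ equal to the number of places of $F$ above $p_j$. Since $\Lambda_j\subset\Q\,\omega_j$, condition \eqref{sep} holds whenever $k\ge2$. All the assertions for $d\ge1$ thus follow from Theorem \ref{general}.

The case $d=0$ is covered by the following extension of \cite[Fact 3.6]{CC}, which concerns one rational prime.

\begin{fact}
If $F$ is a nonempty finite set of finite places, then $u=\prod_F\rho_v$ is not quasi-inner.
\end{fact}

\begin{proof}
On the critical line $u$ is a product of continuous periodic functions. So there are $t_n\to\infty$ such that $u(\cdot+it_n)\to u$ uniformly. The translations $U_n$ by $it_n$ commute with $\cP$ and tend weakly to $0$, and $U_nH_uU_n^*\to H_u$ in norm. If $H_u$ were compact, $U_nH_uU_n^*$ would tend strongly to $0$. Then $H_u=0$, that is $u\in H^\infty(\C_-)$. This contradicts the pole of $u$ at $z=0$.
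\end{proof}

\begin{rmk}
In the setting of Theorem \ref{general}, $H_u$ belongs to the Schatten class of exponent $\sigma$ exactly when $\sigma\,d(\frac12-\theta)>1$. The Ramanujan bound $|\alpha_{p,l}|\le1$ at the primes $p_1,\dots,p_m$ is therefore equivalent to membership in all Schatten classes of exponent $\sigma>2/d$.
\end{rmk}

\begin{rmk}
When $k=1$, or when \eqref{sep} fails, Theorem \ref{general} gives the order of $\mu_n$ but no asymptotic constant. Theorem \ref{stair} shows that for $k=1$ such a constant need not exist. We have determined the fluctuations only in that case, which is the only one with $k=1$ that arises from the ratios \eqref{ratios}.
\end{rmk}

\end{document}
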